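\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ve}[1]{{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber\\}
\newcommand{\hso}{h_{\rm so}}

\begin{document}

\title{Exact Ground States of Spinor Bose-Einstein Condensate \\ with Rashba Coupling and of Its Chiral Magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gross-Pitaevskii ground state of a uniform two-dimensional condensate with Rashba coupling $\kappa$ is determined without any ansatz. In the incompressible limit, for every easy-axis spin interaction $g_s>0$, the condensate is proved to have the same minimum energy as a chiral magnet. The ground state of both is a one-dimensional lattice of Bloch walls for $g_s\rho_0<\pi^2\kappa^2/4$, and a uniform ferromagnet above this threshold. Every vortex or Skyrmion crystal lies strictly higher in energy. The stripe and the ferromagnet are shown to remain the exact ground states at finite compressibility when $g_s$ is small compared with the density interaction, from weak to strong Rashba coupling, outside a narrow window around the transition. The proofs rest on writing the hydrodynamic energy as a sum of squares and total derivatives.
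\end{abstract}
\maketitle

Synthetic spin-orbit coupling in cold gases~\cite{lin} raises the question of how bosons condense when the single-particle minimum is degenerate. With Rashba coupling the minimum is a whole ring, and interactions must choose among infinitely many superpositions. Wang et al.~\cite{wang} found a plane wave when the intra-component repulsion dominates, and a spin stripe in the opposite case. A fully polarized phase was later added by a variational calculation~\cite{yu}, while Skyrmion lattices were found in traps~\cite{trap}. Xu and Han~\cite{xuhan} wrote the energy in hydrodynamic variables and recognized in its spin part the Hamiltonian of a chiral magnet. Their identification assumes constant density and a vanishing mass current, $\ve v+\kappa\ve n=0$. The second assumption fails in the stripe itself, which has no superflow $\ve v$ but a nonzero in-plane spin $\ve n$. Related $\sigma$-model descriptions were developed in Ref.~\cite{mason}.

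The stripe phase has so far rested on numerical minimization or on trial states. The rigorous analysis of Aftalion and Rodiac~\cite{rodiac} yields the stripe profile and threshold after restricting the problem to one dimension. For the magnet, the one-dimensional solution goes back to Dzyaloshinskii~\cite{dzyal}, and it was compared numerically with Skyrmion lattices in Ref.~\cite{bogdanov}. Rigorous results in two dimensions include the optimality of the uniform state at strong anisotropy~\cite{ms} and, very recently, that of the isolated radial Skyrmion in its topological class~\cite{dmss,duan,li}. We know of no proof that a stripe is the two-dimensional ground state of either model at nonzero anisotropy. In this paper we give such a proof for both, and thereby turn the analogy of Ref.~\cite{xuhan} into an exact statement with no assumption on the current. The method is that of calibration, in which total derivatives are added until the energy density is bounded pointwise. It was applied to Skyrmions in Refs.~\cite{dmss,duan,li} and to lamellae of scalar models in Ref.~\cite{lamellae}. The new elements here are a calibration for the full spinor, including its phases and density, and the inequalities that make it work for stripes.

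We start from the Gross-Pitaevskii (GP) energy density of a spin-1/2 condensate in the $xy$-plane ($\hbar=m=1$),
\ba
h&=&\tfrac12|\nabla\Psi|^2+\kappa\hso+V,\nn
V&=&\frac{\kappa^2}{2}\rho+\frac{g_c}{2}(\rho-\rho_0)^2-\frac{g_s}{2}\rho^2n_z^2 . \label{eq:h}
\ea
Here $\hso={\rm Re}\,\Psi^\dag(\sigma_xp_x+\sigma_yp_y)\Psi$, $\rho=\Psi^\dag\Psi$, and $\ve n=\Psi^\dag\bm\sigma\Psi/\rho$ has polar angles $(\theta,\phi)$. This is the model of Ref.~\cite{xuhan} up to a constant and a chemical potential, which sets $\rho_0$. We choose units with $\kappa=\rho_0=1$ and write
\ba
\eps=\frac{g_s\rho_0}{\kappa^2},\quad \lambda=\frac{g_c\rho_0}{\kappa^2},\quad \delta=\frac{g_s}{g_c},\quad \eps_c=\frac{\pi^2}{4}. \nonumber
\ea
For $g_s\le0$ the plane wave minimizes the single-particle and interaction energies separately, so only $g_s>0$ needs study. The incompressible limit means $\rho\equiv1$. In that limit~\cite{xuhan}
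\ba
h&=&h_{\rm m}+\tfrac12\ve v^2+\ve n\cdot\ve v,\nn
h_{\rm m}&=&\tfrac18|\nabla\ve n|^2+\tfrac12\ve n\cdot(\nabla\times\ve n)+\tfrac12(1-\eps n_z^2), \label{eq:hm}
\ea
where $h_{\rm m}$ describes an easy-axis chiral magnet. The flow terms can be negative, and it is not evident that the two problems have the same minimum.

We admit every locally $H^1$ field that is periodic, up to constant phase factors, on some lattice. The cell may have any size and shape and contain any number of vortices or Skyrmions. A ground state minimizes the cell average $\langle h\rangle$ over all fields and all cells. Uniqueness is meant up to translations, a global phase, and joint rotations of spin and space about $\hat z$. The results are listed first, and their proofs follow.
\\

\textit{(1) Incompressible condensate}: For $0<\eps<\eps_c$ define $k\in(0,1)$, $W$ and $w$ by
\ba
&&\frac{k}{\mathsf E(k)}=\frac{2\sqrt\eps}{\pi},\qquad W=\frac{\pi}{2\mathsf E(k)},\nn
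&&w(\chi)=\sqrt{W^2-\eps\cos^22\chi}, \label{eq:w}
\ea
where $\mathsf E$ and, below, $\mathsf K$ are the complete elliptic integrals. Then
\ba
\langle h\rangle\ge\tfrac12(1-W^2), \label{eq:bound}
\ea
and the unique state attaining the bound is
\ba
\Psi=(\cos\chi,\,-i\sin\chi)^T,\qquad d\chi/dx=w(\chi). \label{eq:stripe}
\ea
Its texture is $\ve n=-(0,{\rm cn}\,2Wx,{\rm sn}\,2Wx)$, a lattice of Bloch walls with period $2\mathsf K(k)/W$. For $\eps\ge\eps_c$ one has $\langle h\rangle\ge(1-\eps)/2$. For $\eps>\eps_c$ equality holds only for constant $\Psi$ with $\ve n=\pm\hat z$.

The sinusoidal stripe of Ref.~\cite{wang} is the limit $\eps\to0$. Used as a trial state, it would place the transition at $\eps=2$ instead of $\pi^2/4$.
\\

\textit{(2) Chiral magnet}: The same bounds hold for $\langle h_{\rm m}\rangle$ over all periodic unit vector fields, with the same minimizing textures. Condensate and magnet thus have equal ground-state energies for every $\eps>0$.

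The ferromagnetic side of this statement is closely related to Ref.~\cite{dmss}, where the same threshold appears. Our contribution for the magnet is the modulated side.
\\

\textit{(3) Compressible condensate}: For every $\eta>0$ there is a $\delta_0>0$ such that the following holds whenever $0<g_s<\delta_0g_c$. If $\eps\le\eps_c-\eta$, the unique ground state of Eq.~(\ref{eq:h}) is a periodic stripe,
\ba
\Psi=R_*(\chi)\,(\cos\chi,\,-i\sin\chi)^T,\quad d\chi/dx=\omega(\chi), \label{eq:cstripe}
\ea
with $R_*=1+O(\delta)$ and $\omega=w+O(\eps\delta)$. If $\eps\ge\eps_c+\eta$, the ground states are constant, with $\ve n=\pm\hat z$.

The ratio $\lambda$ of interaction to Rashba energy may be arbitrarily small or large. Each ground state also minimizes the energy at fixed particle number, for its own mean density $1+O(\delta)$.
\\

The proofs are based on one identity. Write
\ba
\Psi=(u_1e^{i\xi_1},u_2e^{i\xi_2})^T,\quad u=(u_1,u_2)=R(\cos\chi,\sin\chi), \nonumber
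\ea
so that $\rho=R^2$, $\theta=2\chi\in[0,\pi]$ and $\phi=\xi_2-\xi_1$. Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along $\ve e_\parallel=(\cos\phi,\sin\phi)$ and $\ve e_\perp=(-\sin\phi,\cos\phi)$. We collect the gradients into four two-component vectors,
\ba
X=\partial_\perp u,&\quad& Y=(u_1\partial_\parallel\xi_1,\,-u_2\partial_\parallel\xi_2),\nn
\tilde X=\partial_\parallel u,&\quad& \tilde Y=(-u_1\partial_\perp\xi_1,\,u_2\partial_\perp\xi_2). \nonumber
\ea
With $\tau=(-u_2,u_1)$, substitution gives
\ba
|\nabla\Psi|^2&=&|X|^2+|Y|^2+|\tilde X|^2+|\tilde Y|^2,\nn
\hso&=&-\tau\cdot(X+Y). \nonumber
\ea
For three functions $F,A,B$ of $u$, consider the total derivative
\ba
{\cal N}=\nabla\cdot(F\ve e_\perp)+[\nabla\times(B\nabla\xi_2-A\nabla\xi_1)]_z . \nonumber
\ea
Since $\nabla\cdot\ve e_\perp=-\partial_\parallel\phi=Y_1/u_1+Y_2/u_2$, it equals
\ba
\nabla_uF\cdot X+F\Bigl(\frac{Y_1}{u_1}+\frac{Y_2}{u_2}\Bigr)+X\cdot MY+\tilde X\cdot M\tilde Y, \nonumber
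\ea
where the matrix $M$ has columns $\nabla_uA/u_1$ and $\nabla_uB/u_2$. Completing squares, we obtain
\ba
h+{\cal N}&=&\tfrac12|X-P+MY|^2+\tfrac12|\tilde X+M\tilde Y|^2\nn
&&+\tfrac12Y\cdot GY+\tfrac12\tilde Y\cdot G\tilde Y+\Delta\cdot Y\nn
&&+V-\tfrac12|P|^2, \label{eq:master}
\ea
with
\ba
P=\tau-\nabla_uF,&\quad& Q=\tau-(F/u_1,F/u_2),\nn
G=1-M^TM,&\quad& \Delta=M^TP-Q. \nonumber
\ea

In every use below, $F/u_1u_2$, $A/u_1^2$ and $B/u_2^2$ are smooth functions of $(u_1^2,u_2^2)$ away from $\Psi=0$. The vector fields in ${\cal N}$ are then periodic and regular at the vortex cores of either component, so $\langle{\cal N}\rangle=0$ for smooth nonvanishing $\Psi$. Such fields are dense in $H^1$, also under the constraint $\rho\equiv1$~\cite{su83}. Whenever we allow $\Psi$ to vanish, $M$ is bounded and $\nabla_uF=O(R+R^2)$. Since $\nabla\Psi=0$ almost everywhere on $\{\Psi=0\}$, the relation $\langle{\cal N}\rangle=0$ passes to the limit. On a set where $u_j=0$, Eq.~(\ref{eq:master}) holds almost everywhere with any $\phi$ and $X_j=Y_j=\tilde X_j=\tilde Y_j=0$.

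To prove (1), let $0<\eps<\eps_c$ and take functions of $\chi$ alone,
\ba
&&F=\int_0^\chi(1-w)\,d\chi,\label{eq:F}\\
&&A=\int_\chi^{\pi/2}\frac{u_1u_2+F}{w}\,d\chi,\quad B=\int_0^\chi\frac{u_1u_2-F}{w}\,d\chi .\quad \label{eq:AB}
\ea
Equation~(\ref{eq:w}) says that $w$ has mean value one. Hence $F$ is odd about both $\chi=0$ and $\pi/2$, and the regularity conditions hold. We find $P=w\tau$ and $M=\tau\beta^T$ with $\beta=Q/w$. It follows that $\Delta=0$, $G=1-\beta\beta^T$, and the last line of Eq.~(\ref{eq:master}) is the constant $(1-W^2)/2$. The bound (\ref{eq:bound}) therefore follows once $|Q|\le w$ is known.

Abbreviate $S=\sin\theta$, $C=\cos\theta$ and $\zeta=C-2F/S$. Then $|Q|^2=S^2+\zeta^2$, and we claim that
\ba
{\cal D}\equiv w^2-S^2-\zeta^2\ge cS^2 \label{eq:key}
\ea
for some $c=c(\eps)>0$. By symmetry it is enough to take $0<\theta\le\pi/2$. Differentiation gives
\ba
\frac{d}{d\theta}(S\zeta)&=&w-2S^2,\nn
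\frac{d}{d\theta}[S(wC-\zeta)]&=&S^2\Bigl[2(1-w)+\frac{\eps C^2}{w}\Bigr]. \label{eq:two}
\ea
Both differentiated functions vanish at $\theta=0$ and $\pi/2$. The first derivative is concave in $S^2$ and positive at $\theta=0$. The last bracket is strictly decreasing in $\theta$. Each derivative thus changes sign once, from positive to negative, and $0<\zeta<wC$ inside the interval. Now
\ba
{\cal D}=(w^2-1)S^2+w^2C^2-\zeta^2, \nonumber
\ea
so ${\cal D}>0$ wherever $w\ge1$. This includes $\theta=\pi/2$, where $w=W>1$.

At a point where $w\le1$, the bracket in Eq.~(\ref{eq:two}) is at least $(\eps C/w)\cos\theta'$ at every $\theta'\le\theta$. Integration gives
\ba
\zeta\le wC\Bigl(1-\frac{\eps S^2}{3w^2}\Bigr). \nonumber
\ea
As $\eps S^2\le w^2$ and $\zeta\ge0$, we get $w^2C^2-\zeta^2\ge\frac59\eps S^2C^2$. The mean of $w^2$ is at least the square of the mean of $w$, so $W^2-\eps/2\ge1$, that is, $w^2-1\ge\eps(\frac12-C^2)$. Together,
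\ba
{\cal D}\ge\eps S^2\Bigl(\frac12-\frac49C^2\Bigr)\ge\frac{\eps S^2}{18}. \nonumber
\ea
This region contains a neighborhood of $\theta=0$, because $w(0)<1$. Compactness then gives Eq.~(\ref{eq:key}).

Suppose now that equality holds in Eq.~(\ref{eq:bound}). On $\{u_1u_2=0\}$ the first square in Eq.~(\ref{eq:master}) is at least $|P|^2/2>0$, so this set has zero area. Elsewhere $G>0$, which forces $Y=\tilde Y=\tilde X=0$ and $X=P$. In particular $\Psi$ is Lipschitz. On each connected component of $\{u_1u_2\ne0\}$ both phases are constant, hence so is $\ve e_\perp$, and $\nabla\chi=w(\chi)\ve e_\perp$. By continuity the component is an entire straight strip, across which $\chi$ runs from $0$ to $\pi/2$. These strips are disjoint, have equal width, and fill the plane, so they are parallel and adjacent. Across a common edge the nonvanishing component of $\Psi$ keeps its phase, while $\ve e_\perp$ reverses. The other component therefore changes sign. This is the state (\ref{eq:stripe}), which does attain the bound.

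The bound extends to $\eps=\eps_c$ by continuity, with $W^2=\eps_c$. For larger $\eps$ it gives
\ba
\langle h\rangle\ge\tfrac12(1-\eps)+\tfrac12(\eps-\eps_c)\langle S^2\rangle . \label{eq:fm}
\ea
Equality with $(1-\eps)/2$ requires $S=0$. Then $\hso=0$ and $\Psi$ must be constant, which completes (1).

The same inequality proves (2). Put $q=S\partial_\parallel\phi$, $\tilde q=S\partial_\perp\phi$ and $b=\zeta/w$. The chiral term is $\ve n\cdot(\nabla\times\ve n)=Cq-\partial_\perp\theta$, and the Skyrmion density is $\Omega=\ve n\cdot(\partial_x\ve n\times\partial_y\ve n)=\tilde q\,\partial_\parallel\theta-q\,\partial_\perp\theta$. With $F$ from Eq.~(\ref{eq:F}),
\ba
&&h_{\rm m}+\nabla\cdot(F\ve e_\perp)+\tfrac14b\,\Omega\nn
&&\quad=\tfrac18(\partial_\perp\theta-2w-bq)^2+\tfrac18(\partial_\parallel\theta+b\tilde q)^2\nn
&&\qquad+\tfrac18(1-b^2)(q^2+\tilde q^2)+\tfrac12(1-W^2). \label{eq:magnet}
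\ea
The function $b$ is smooth on the sphere and odd in $n_z$. Its product with the area form is therefore exact, and $\langle b\,\Omega\rangle=0$ whatever the Skyrmion number. By Eq.~(\ref{eq:key}), $|b|<1$ away from the poles. This proves the bound. Equality forces $\nabla\phi=0$ and $\nabla\theta=2w\ve e_\perp$, and the strip argument and Eq.~(\ref{eq:fm}) apply as before.

We turn to (3). The stripe is no longer known in closed form, so we construct it first and then build $F,A,B$ around it. Until step (v) we assume $\eps\le\eps_c-\eta$. All $O$-symbols there are uniform in $\eps$ and $\lambda$ at fixed $\eta$.
\\

\textit{(i) One-dimensional solution}: For $\Psi=(u_1,-iu_2)^T$ with real $u(x)$, the energy density is $\frac12|\dot u|^2-\tau\cdot\dot u+V$. Dots denote $d/dx$ and primes $d/d\chi$. We seek even, $\pi/2$-periodic functions $R(\chi)$ and $\omega(\chi)=\dot\chi>0$, and a number $e$, such that
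\ba
&&\ddot R=R(\omega-1)^2+2\lambda R(R^2-1)-2\eps R^3C^2,\label{eq:rad}\\
&&\tfrac12\omega^2(R^2+R'^2)=V-e,\label{eq:en}\\
&&\int_0^{\pi/2}[\omega(R^2+R'^2)-R^2]\,d\chi=0.\label{eq:close}
\ea
The first two are the radial equation of motion and the energy integral. They imply the angular equation because $\omega\ne0$. The third says that $\langle h\rangle=e$.

Let $\partial_w=w\,d/d\chi$. We use the norm $\sum_{j\le m}\sup|\partial_w^jf|$ on periodic functions, with $m$ fixed and large. The operator ${\cal G}=(4\lambda-\partial_w^2)^{-1}$ is convolution with $e^{-2\sqrt\lambda|x|}/4\sqrt\lambda$ in the variable $\int d\chi/w$. Hence $\|{\cal G}\|\le1/4\lambda$, $\|\partial_w{\cal G}\|\le1/2\sqrt\lambda$ and $\|\partial_w^2{\cal G}\|\le2$. The last bound and periodicity also give $\|\partial_w{\cal G}\|=O(1)$. Set
\ba
R=1+\eps{\cal G}f,\qquad 2e=1-W^2-\eps t, \nonumber
\ea
with $f$ even and bounded and $t$ small. Then $R-1=O(\delta)$, $\partial_w^2R=O(\eps)$, and $\partial_wR$ is both $O(\eps)$ and $O(\sqrt{\eps\delta})$. Equation~(\ref{eq:en}) becomes
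\ba
&&(\omega^2-w^2)(R^2+R'^2)=\eps t+(R^2-1)(1-w^2)\nn
&&\qquad+\lambda(R^2-1)^2-\eps(R^4-1)C^2-(\partial_wR)^2 . \label{eq:om}
\ea
Since $w-1=O(\eps)$, this gives $\omega^2=w^2+\eps t+O(\eps\delta)$. Equation~(\ref{eq:close}) now reads
\ba
\frac1\eps\int_0^{\pi/2}\bigl(\sqrt{w^2+\eps t}-w\bigr)d\chi=O(\delta), \nonumber
\ea
and fixes $t=t(f)=O(\delta)$ by the implicit function theorem. Differentiating Eq.~(\ref{eq:om}) gives $\partial_w(\omega^2/w^2)=O(\eps\sqrt\delta)$, so that
\ba
\ddot R=\frac{\omega^2}{w^2}\partial_w^2R+\frac12\partial_w\Bigl(\frac{\omega^2}{w^2}\Bigr)\partial_wR=\partial_w^2R+O(\eps\delta). \nonumber
\ea
Equation~(\ref{eq:rad}) thus takes the form
\ba
f=2C^2-(w-1)^2/\eps+O(\delta). \label{eq:fix}
\ea
The remainder is analytic in $f$, and its bound holds on a complex unit ball around the leading term. By Cauchy's estimate, the right side is a contraction on the ball of half the radius when $\delta$ is small. Its fixed point is real and defines the smooth functions $R_*$ and $\omega$ of Eq.~(\ref{eq:cstripe}).
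\\

\textit{(ii) Reduction to a matrix inequality}: Introduce $s=R/R_*(\chi)$, so that the stripe is the curve $s=1$, and take
\ba
F&=&s^2[F_*+(s-1)F_1],\nn
F_*&=&\int_0^\chi[R_*^2-\omega(R_*^2+R_*'^2)]\,d\chi,\nn
F_1&=&-\omega R_*R_*'-2F_* . \nonumber
\ea
Both $F_*$ and $F_1$ are $O(\eps)$, and they are odd about $0$ and $\pi/2$ by Eq.~(\ref{eq:close}). They are chosen so that $P=\dot u$ on $s=1$, as one checks by projecting on $u$ and on $u'$.

Consider $\Theta=V-e-\frac12|P|^2$. It vanishes on $s=1$ by Eq.~(\ref{eq:en}). Its gradient vanishes there too. Indeed, $P$ has curl $2$ in the $u$-plane, so
\ba
\tfrac12\nabla_u|P|^2=(\ddot u_1+2\dot u_2,\ \ddot u_2-2\dot u_1)=\nabla_uV \nonumber
\ea
by the equations of motion. At fixed $\chi$, $\Theta$ is a quartic polynomial in $s$ with no linear term. Its constant and leading coefficients are both $\lambda/2+O(\eps)$. The double root at $s=1$ determines the rest, and for small $\delta$
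\ba
\Theta=(s-1)^2\Bigl[\frac\lambda2(s+1)^2+O(\eps)(s+1)^2\Bigr]\ge\frac\lambda4(s^2-1)^2 \nonumber
\ea
for all $s\ge0$.

Let $A_*,B_*$ be given by Eq.~(\ref{eq:AB}) evaluated along the stripe, with $F_*,\omega$ in place of $F,w$. Set
\ba
A=s^2[A_*+(s-1)A_1],\quad B=s^2[B_*+(s-1)B_1]. \nonumber
\ea
Here $A_1(\chi)$ and $B_1(\chi)$ are smooth and even about both ends. They are required to vanish to fourth order at $\pi/2$ and at $0$, respectively, and are otherwise free. On $s=1$ we have $M^TP=(\dot A/u_1,\dot B/u_2)=Q$, so $\Delta=0$ there.

Near $\chi=0$ the integrand of $B_*$ is $R_*^2\chi+O(\chi^3)$. Hence $B=u_2^2/2+O(\chi^4)$ for every $s$, and
\ba
M_{22}=1+O(\chi^2),\quad M_{12}=O(\chi^3),\quad M_{21}=O(\chi). \nonumber
\ea
It follows that $G_{22}=O(\chi^2)$, $G_{12}=O(\chi)$, and $\Delta_2=P_2-Q_2=0$ at $\chi=0$. The mirror statements hold at $\pi/2$. With $D={\rm diag}(\cos\chi,\sin\chi)$ we can therefore write
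\ba
G=D\hat GD,\qquad \Delta=(s-1)D\hat\Delta, \nonumber
\ea
where $\hat G$ and $\hat\Delta$ are smooth for $s>0$. Suppose that, for some $\gamma>0$,
\ba
\hat G\ge\gamma,\qquad |\hat\Delta|^2\le\tfrac18\gamma\lambda(s+1)^2 . \label{eq:crit}
\ea
Using $\Delta\cdot Y\ge-\frac\gamma4|DY|^2-(s-1)^2|\hat\Delta|^2/\gamma$ in Eq.~(\ref{eq:master}), we get
\ba
h+{\cal N}-e&\ge&\tfrac12|X-P+MY|^2+\tfrac12|\tilde X+M\tilde Y|^2\nn
&&+\frac\gamma4\bigl(|DY|^2+|D\tilde Y|^2\bigr)+\frac\lambda8(s^2-1)^2. \nonumber
\ea
Thus $\langle h\rangle\ge e$. Equality forces $s=1$, and the strip argument then gives Eq.~(\ref{eq:cstripe}). It remains to establish Eq.~(\ref{eq:crit}).
\\

\textit{(iii) Small $\eps$, arbitrary $\lambda$}: Take $A_1=B_1=0$, so that $M$ depends on $\chi$ alone. Step (i) gives, with errors $O(\eps^2+\eps\delta)$,
\ba
\omega=1-\frac\eps4\cos4\chi,\quad F_*=\frac{\eps}{16}\sin4\chi,\quad R_*'=-\frac{\eps\sin4\chi}{4+\lambda}. \nonumber
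\ea
To this order $R\,\partial_RF=4(1-\sigma)F$ on the stripe, where $\sigma=\lambda/(4+\lambda)\in(0,1)$. Write $A=u_1^2/2-\rho a$, and let $c_1=\cos^2\chi$, $c_2=\sin^2\chi$. Along the stripe, $d(\rho a)/dx=u_1(P_1-Q_1)=F-u_1\partial F/\partial u_1$, and $a=0$ at $c_1=0$. To first order this reads
\ba
\frac{da}{dc_1}=\frac\eps4\bigl[(1+2\sigma)c_1-4\sigma c_1^2\bigr], \nonumber
\ea
so that
\ba
a=\frac\eps8\Bigl[(1-\sigma)c_1^2+\sigma\Bigl(3c_1^2-\frac83c_1^3\Bigr)\Bigr]. \nonumber
\ea
The first column of $1-M$ is
\ba
2\Bigl(a+c_2\frac{da}{dc_1},\ \tan\chi\,\Bigl[a-c_1\frac{da}{dc_1}\Bigr]\Bigr)^T, \nonumber
\ea
and the second follows by exchanging the two components. By step (ii) the exact $a$ is also $O(c_1^2)$, so the errors remain small after the factors $D$ are removed. We obtain
\ba
\hat G&=&\frac\eps2\bigl[(1-\sigma)G_0+\sigma G_1\bigr]+O(\eps^2+\eps\delta),\nn
G_0&=&\begin{pmatrix}1+c_2&-\frac12\\-\frac12&1+c_1\end{pmatrix},\nn
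G_1&=&\frac13\begin{pmatrix}1+c_2+16c_2^2&\frac72-16c_1c_2\\ \frac72-16c_1c_2&1+c_1+16c_1^2\end{pmatrix}. \nonumber
\ea
Both matrices have positive diagonals, and
\ba
\det G_0=\tfrac74+c_1c_2,\qquad \det G_1=\tfrac19\bigl(\tfrac{23}4+97c_1c_2\bigr). \nonumber
\ea
There is thus an $\eps_0>0$ such that $\hat G\ge\gamma$, with $\gamma$ a fixed multiple of $\eps$, for $\eps\le\eps_0$ and small $\delta$.

At fixed $\chi$, the vector $\Delta=(P-Q)-(1-M)^TP$ is a quadratic polynomial in $s$ with $O(\eps)$ coefficients. It vanishes at $s=0$ and $s=1$, so $\hat\Delta=O(\eps)s$. The second condition in Eq.~(\ref{eq:crit}) then only requires $\eps/\lambda=\delta$ to be small. Both conditions hold for all $s$, which proves (3) for $\eps\le\eps_0$.
\\

\textit{(iv) Finite $\eps$}: For $\eps_0\le\eps\le\eps_c-\eta$, small $\delta$ implies large $\lambda$. Consider first the limit $\delta=0$ at $s=1$. There $M^T\tau=\beta$ as in the incompressible case, and $M^Tu=D\nu$ with
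\ba
\nu=\Bigl(\frac{2A_*+A_1}{c_1},\ \frac{2B_*+B_1}{c_2}\Bigr). \nonumber
\ea
Consequently
\ba
\hat G=H-\nu\nu^T,\qquad H=D^{-1}(1-\beta\beta^T)D^{-1}. \nonumber
\ea
By Eq.~(\ref{eq:key}), $\det H=4{\cal D}/w^2S^2$ is bounded away from zero. So $H$ is positive definite on all of $[0,\pi/2]$, and $\hat G>0$ is equivalent to $\nu\cdot H^{-1}\nu<1$.

The freedom in $A_1,B_1$ allows any smooth $\nu$ that is even about both ends and has $\nu_2(0)=\nu_1(\pi/2)=1$. Since $|\beta|\le1$ and $w(0)<1$,
\ba
H_{22}(0)\ge\lim_{\chi\to0}\frac{\beta_1^2}{c_2}=\Bigl(\frac{2}{w(0)}-1\Bigr)^2>1 . \nonumber
\ea
The constant vector $\nu=H(0)(0,1)^T/H_{22}(0)$ has $\nu_2=1$, and it gives $\nu\cdot H^{-1}\nu=1/H_{22}(0)<1$ at $\chi=0$. We multiply it by an even cutoff supported close to $\chi=0$, and make the mirror choice at $\pi/2$. Then $\hat G>0$ everywhere on $s=1$.

By continuity the same $A_1,B_1$ work for nearby $\eps$, small $\delta$, and $s$ near $1$, with $\hat\Delta$ bounded. Finitely many choices cover the interval of $\eps$. As $\lambda$ is large, Eq.~(\ref{eq:crit}) holds in a fixed neighborhood of $s=1$. This suffices, provided minimizers stay in that neighborhood, which we show next.
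\\

\textit{(v) Density bound and polarized phase}: Here $\eps\ge\eps_0$ is otherwise unrestricted. For $\delta<1$ a smooth minimizer exists for each cell and each choice of phase factors. Passing to a multiple of the cell, we may assume that it contains a unit disk. We claim that $\sup|\rho-1|\to0$ for these minimizers as $\delta\to0$, uniformly in the cell and in $\eps$.

The GP equation and the bound $|\hso|\le\sqrt{2\rho}\,|\nabla\Psi|$ give
\ba
\tfrac14\nabla^2\rho\ge\rho\bigl[\lambda(\rho-1)-\eps\rho-\tfrac12\bigr]. \nonumber
\ea
The maximum principle yields $\rho\le(1+1/2\lambda)/(1-\delta)$. Suppose that $\rho$ stayed a fixed distance below $1$ at some point along a sequence $\delta\to0$. Magnify lengths about that point by $\sqrt\lambda$. By elliptic estimates a subsequence converges locally in $C^2$ to a map $\Phi:\mathbb R^2\to\mathbb R^4$ with
\ba
\nabla^2\Phi=-2U\Phi,\quad U=1-|\Phi|^2\in[0,1],\quad U(0)>0. \nonumber
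\ea
Minimality passes to the limit as nonnegativity of the operator $L=-\nabla^2-2U+4\Phi\Phi^T$.

We test $L$ with the fields $T_j=e_j-\Phi_j\Phi$, where $e_1,\dots,e_4$ is the standard basis, following a device from harmonic map theory~\cite{su84}. One finds $LT_j=2\nabla\Phi_j\cdot\nabla\Phi-2UT_j$ and $\sum_j|T_j|^2=3+U^2$. Using $2|\nabla\Phi|^2=-\nabla^2U+4U(1-U)$,
\ba
\sum_jT_j\cdot LT_j&=&2|\nabla\Phi|^2-\tfrac12|\nabla U|^2-2U(3+U^2)\nn
&\le&-\nabla^2U-\tfrac12|\nabla U|^2-2U. \nonumber
\ea
For a compactly supported cutoff $\varrho$, nonnegativity on the fields $\varrho T_j$ gives
\ba
0&\le&\int\Bigl[4|\nabla\varrho|^2+2\varrho\nabla\varrho\cdot\nabla U-\frac{\varrho^2}{2}|\nabla U|^2-2\varrho^2U\Bigr]\nn
&\le&\int\bigl[6|\nabla\varrho|^2-2\varrho^2U\bigr]. \nonumber
\ea
In two dimensions, logarithmic cutoffs have $\varrho\to1$ and $\int|\nabla\varrho|^2\to0$. Hence $U\equiv0$, a contradiction. This proves the claim and completes step (iv).

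Finally, let $\eps\ge\eps_c+\eta$. The potential can be written as
\ba
V=V_F+\frac{\lambda-\eps}{2}(\rho-\rho_F)^2+\frac\eps2\rho^2S^2,\quad \rho_F=\frac{\lambda-\frac12}{\lambda-\eps}, \nonumber
\ea
where $V_F$ is the energy density of the constant polarized state. Write a minimizer as $\Psi=\sqrt\rho\,\hat\Psi$. Then $|\nabla\Psi|^2\ge\rho|\nabla\hat\Psi|^2$, $\hso[\Psi]=\rho\,\hso[\hat\Psi]$, and
\ba
(\rho-\rho_F)\hso[\hat\Psi]\ge-\frac{\lambda-\eps}{4}(\rho-\rho_F)^2-\frac{2|\nabla\hat\Psi|^2}{\lambda-\eps}. \nonumber
\ea
For any $\eta'>0$ and small enough $\delta$, the density bound therefore gives
\ba
h-V_F&\ge&(1-\eta')\Bigl[\tfrac12|\nabla\hat\Psi|^2+\kappa'\hso[\hat\Psi]+\frac\eps2S^2\Bigr]\nn
&&+\frac{\lambda-\eps}{4}(\rho-\rho_F)^2, \nonumber
\ea
with $\kappa'=\rho_F/(1-\eta')$. Choose $\eta'$ and $\delta$ so small that $\eps/\kappa'^2>\eps_c$. By (1), after rescaling lengths, the bracket has nonnegative average, which vanishes only for constant polarized $\hat\Psi$. This finishes the proof of (3).
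\\

Our results also bear on the excitations, which Ref.~\cite{xuhan} computed at $g_s=0$ along two axes. The stripe (\ref{eq:cstripe}) minimizes the energy in every supercell. Its Hessian is therefore nonnegative on a dense set of Bloch wave vectors, and by continuity on all of them. A Bogoliubov mode with nonreal frequency has zero Hessian energy. It would then lie in the kernel of the Hessian and have zero frequency, which is a contradiction. Throughout the stripe range of (3), the spectrum is thus real for every wavelength and direction, and there is no energetic instability.

Several cases remain outside the proof. We have not computed $\delta_0$. At finite compressibility we do not treat $g_s$ comparable to $g_c$, or the window $|\eps-\eps_c|<\eta$, whose width can be taken to zero with $\delta$. All statements concern the spin-1/2 mean-field energy, without a trap or Zeeman field. Within the range covered, they show that Skyrmion lattices such as those of Ref.~\cite{trap} are never ground states of the uniform gas.

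In summary, we have proved that the incompressible Rashba condensate and the easy-axis chiral magnet have the same ground-state energy, and that both order into a one-dimensional wall lattice below $g_s\rho_0=\pi^2\kappa^2/4$. No condition on the mass current is needed. For the compressible condensate with $g_s\ll g_c$, away from the transition, the stripe and the ferromagnet remain exact global minimizers among all periodic two-dimensional states.

\end{document}
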